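\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\K}{\mathcal{K}}
\newcommand{\PPP}{\mathcal{P}}
\newcommand{\MMM}{\mathcal{M}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\dist}{dist}

\title{Merging with incomplete theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An incomplete theory says only that the law of the observations belongs to a given closed convex set. We show that, for any countable family of such theories on a finite observation space, there is a single probability measure that merges with every true one. Its forecasts for the whole infinite future approach the theory in total variation, and its one-step forecasts do so with summable squared Hellinger distances. This extends the Blackwell--Dubins theorem on Bayesian mixtures to a setting in which the forecaster cannot dominate the possible laws of the data. The result is deduced from a pointwise statement about a betting game. If the forecasts need not be connected by conditioning, merging in total variation is possible on every compact metrizable observation space.
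\end{abstract}

\section{Introduction}

Blackwell and Dubins (1962) proved that if $P\ll Q$, the forecasts of $P$ and $Q$ for the infinite future merge in total variation, $P$-almost surely. A mixture of countably many probability measures therefore merges with each of them. This fact underlies universal prediction (Solomonoff 1978) and rational learning in games (Kalai and Lehrer 1993). Kabanov, Liptser and Shiryaev (1977) showed that the squared Hellinger distances between the one-step forecasts are summable.

Dawid (1984) gave the name ``Jeffreys's law'' to the agreement of successful forecasters. Vovk (2009) made the one-step law pointwise: two gamblers can ensure that one of them becomes infinitely rich unless the two forecasters merge. Vovk (2023) did the same for forecasts of the infinite future.

In these results every theory supplies a complete probability distribution. Most theories supply much less. They bound some probabilities, assert a symmetry, or speak about some observations and not others. Game-theoretic probability was designed to accommodate such limited claims (Shafer and Vovk 2019). We cannot hope to learn the true law from them: merging in total variation with every member of a class is possible only if the class is separable in total variation (Ryabko 2010, Theorem~4). But we can hope to learn everything that the theory asserts.

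Hutter (2009, Problem 4j) raised a special case of this question, concerning patterns such as ``every second bit repeats its predecessor''. One-step prediction of such patterns by Solomonoff's method is studied by Lattimore, Hutter and Gavane (2011) and by Bauwens and Kuznetsov (2026). The general formulation, and the result closest to ours, are due to Kosoy (2017). Given countably many convex sets of laws, she constructs a forecaster who approaches each set containing the true law.

Kosoy's theorem differs from that of Blackwell and Dubins in two ways. First, as she points out, convergence is only in Kantorovich--Rubinstein metrics chosen in advance, which in effect fix the forecasting horizon. Second, the forecasts are not shown to be the conditional distributions of one probability measure, so the theorem does not tell us whether a Bayesian can learn in this way.

We remove the first restriction in the generality of her theorem, and both restrictions for finite observation spaces. In measure-theoretic terms our main result is the following (Corollary~\ref{cor:main}). For any closed convex sets of laws $\MMM^1,\MMM^2,\ldots$ there is one probability measure $Q$ such that, for each $k$ and almost surely under each member of $\MMM^k$,
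\[
 \inf_{P\in\MMM^k}\ \sup_E\,
 \bigl|Q(E\mid\omega_1,\ldots,\omega_n)-P(E\mid\omega_1,\ldots,\omega_n)\bigr|\to0 .
\]
The true law may be singular with respect to $Q$, infinitely many of the theories may be true at once, and false theories may escape refutation forever.

\section{Merging with all successful theories}\label{sec:results}

Let the observation space $\Omega$ be compact and metrizable. Let $\PPP=\PPP(\Omega^\infty)$ be the set of Borel probability measures on $\Omega^\infty$ with the weak topology; it is compact and metrizable. We write $P(f):=\int f\,\dd P$ and $\omega^n:=\omega_1\ldots\omega_n$. A \emph{credal set} is a non-empty closed convex subset of $\PPP$. For $C\subseteq\PPP$ put
\[
 \|R-P\|:=\sup_E|R(E)-P(E)|,\qquad \dist(R,C):=\inf_{P\in C}\|R-P\| .
\]
A \emph{ticket} is a continuous function $f:\Omega^\infty\to(0,\infty)$ that depends on finitely many coordinates. It is \emph{fair} for $C$ if $P(f)\le1$ for all $P\in C$.

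In the following game the measures and tickets announced at step $n$ refer to the future $\omega_n\omega_{n+1}\ldots$, and $k$ ranges over the positive integers.

\medskip
\noindent\textsc{Consensus protocol}

\noindent\textbf{Players:} Reality, Forecaster, Theorists $1,2,\ldots$, Sceptics $1,2,\ldots$

\noindent\textbf{Protocol:}
\begin{tabbing}
\quad\=\quad\=\kill
\>$\K^k_0:=1$ for all $k$.\\
\>FOR $n=1,2,\ldots$:\\
\>\>Each Theorist $k$ announces a credal set $C^k_n$.\\
\>\>Forecaster announces $F_n\in\PPP$.\\
\>\>Each Sceptic $k$ places nonnegative stakes, at most $\K^k_{n-1}$ in total,\\
\>\>\qquad on finitely many tickets fair for $C^k_n$.\\
\>\>Reality announces $\omega_n\in\Omega$.\\
\>\>$\K^k_n:=\K^k_{n-1}-(\text{stakes just placed})+(\text{payouts now due})$ for all $k$.\\
\>END FOR
\end{tabbing}

\noindent
A stake $s$ placed at step $n$ on $f$ pays $sf(\omega_n\omega_{n+1}\ldots)$. It is \emph{settled} at the end of the first step at which the observations determine this amount. Thus $\K^k_n$ counts only cash, and tickets are never resold. Theorist $k$ is \emph{successful} on a play if $\sup_n\K^k_n<\infty$. A Theorist whose credal sets contain the true conditional laws is almost surely successful (Lemma~\ref{lem:valid}).

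Our first result assumes nothing about how the Theorists choose their moves.

\begin{theorem}\label{thm:online}
Forecaster and the Sceptics have a joint strategy that guarantees
\begin{equation}\label{eq:online}
 \lim_{n\to\infty}\sum_{k=1}^\infty 2^{-k}\,\frac{\dist(F_n,C^k_n)^2}{\K^k_{n-1}}=0 .
\end{equation}
In particular, $\dist(F_n,C^k_n)\to0$ for every successful Theorist $k$.
\end{theorem}

Forecaster's strategy in this theorem revises his view of the future freely at each step. Our main result is that he can instead choose a probability measure before the game and only condition it.

Let $\Omega$ be finite. Elements of $\Omega^*$ are \emph{situations}, and $\Box$ is the empty one. We write $x\sqsubseteq y$ if $x$ is a prefix of $y$, and $x\sqsubset y$ if it is a proper prefix. The set of infinite continuations of $x$ is $[x]$, and $P(x):=P([x])$. If $P(x)>0$, then $P_x\in\PPP$ is the conditional law of the observations that follow $x$. We call $P$ \emph{positive} if $P(x)>0$ for all $x$. The squared Hellinger distance between one-step forecasts is normalized as
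\[
 h(R,P):=1-\sum_{a\in\Omega}\sqrt{R(a)P(a)},\qquad h(R,C):=\inf_{P\in C}h(R,P).
\]

A \emph{theory} is a family of credal sets $(M_x)_{x\in\Omega^*}$ such that
\begin{equation}\label{eq:theory}
 P\in M_x\ \text{ and }\ P(y)>0\quad\Longrightarrow\quad P_y\in M_{xy}.
\end{equation}
This only says that a law allowed now is still allowed after conditioning. We do not assume that conditional laws taken from different members can be pasted together, which would exclude theories such as exchangeability.

\begin{theorem}\label{thm:main}
Let $\Omega$ be finite, let $M^1,M^2,\ldots$ be theories, and let Theorist $k$ play $C^k_n:=M^k_{\omega^{n-1}}$. There are a positive $Q\in\PPP$ and a joint strategy for the Sceptics such that, for every $\omega\in\Omega^\infty$ and every Theorist $k$ who is successful on $\omega$,
\begin{equation}\label{eq:main}
 \lim_{n\to\infty}\dist\bigl(Q_{\omega^n},M^k_{\omega^n}\bigr)=0
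 \qquad\text{and}\qquad
 \sum_{n=0}^\infty h\bigl(Q_{\omega^n},M^k_{\omega^n}\bigr)<\infty .
\end{equation}
\end{theorem}

If two successful Theorists announce singletons, (\ref{eq:main}) and the triangle inequality give both known forms of Jeffreys's law. Successful incomplete theories need not be close to each other, since they may be about different things. For them the law says that all of them are asymptotically partial descriptions of one probability measure, and that this measure can be chosen before any data are seen.

\section{A joint strategy for the Sceptics}\label{sec:joint}

In this section $\Omega$ is any compact metrizable space. Let $\rho(R,P):=\int\sqrt{\dd R\,\dd P}$ be the Hellinger integral. We measure the disagreement between $R\in\PPP$ and a credal set $C$ by
\[
 D(R,C):=1-\sup_{P\in C}\rho(R,P)^2\in[0,1].
\]
The standard inequality $\|R-P\|^2\le1-\rho(R,P)^2$ gives
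\begin{equation}\label{eq:tv}
 \dist(R,C)^2\le D(R,C).
\end{equation}

We use the minimax theorem in the following form (Fan 1953). If $C$ is a credal set, $Y$ is a convex set, and $\Phi:C\times Y\to\mathbb R$ is affine and continuous in its first argument and convex in its second, then $\max_C\inf_Y\Phi=\inf_Y\max_C\Phi$.

The first lemma is a version of a familiar fact about testing against convex sets (cf.\ Le Cam 1986, Chapter 16). When $C=\{P\}$, the tickets in it approximate a multiple of $\sqrt{\dd R/\dd P}$, the bet used by Vovk (2009) for $\alpha=0$.

\begin{lemma}\label{lem:dual}
We have $D(R,C)=\sup_f\,(1-R(1/f))$, where $f$ ranges over the tickets fair for $C$. Hence $D(R,C)$ is convex and lower semicontinuous in $R$.
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality, $\rho(R,P)^2\le P(f)R(1/f)$. This proves ``$\ge$''. It also proves ``$\ge$'' in the identity
\begin{equation}\label{eq:var}
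 \inf_f\,\bigl(P(f)+R(1/f)\bigr)=2\rho(R,P),
\end{equation}
where $f$ ranges over all tickets. For ``$\le$'' in (\ref{eq:var}), let $p$ and $r$ be the densities of $P$ and $R$ with respect to $\nu:=P+R$, and put $f_\eta:=\sqrt{(r+\eta)/(p+\eta)}$. Then
\[
 P(f_\eta)+R(1/f_\eta)\le2\int\sqrt{(p+\eta)(r+\eta)}\,\dd\nu\to2\rho(R,P)
 \qquad(\eta\downarrow0).
\]
Each $f_\eta$ is bounded away from $0$ and $\infty$, and it can be approximated in $L^1(\nu)$ by tickets with the same bounds. This proves (\ref{eq:var}).

Put $\overline C(f):=\max_{P\in C}P(f)$. The minimax theorem and (\ref{eq:var}) give
\[
 \inf_f\,\bigl(\overline C(f)+R(1/f)\bigr)=2\max_{P\in C}\rho(R,P).
\]
The ticket $g:=f/\overline C(f)$ is fair, and
$R(1/g)=\overline C(f)R(1/f)\le\frac14(\overline C(f)+R(1/f))^2$.
Taking the infimum over $f$ completes the proof.
\end{proof}

If Sceptic $k$ has weight $w_k$ inversely proportional to his capital, staking everything on $f_k$ changes that weight to $w_k/f_k$. The next lemma shows that disagreement among the Theorists lets the Sceptics reduce their total weight, whatever Reality does. It is a quantitative relative of the separation argument for common priors (Samet 1998).

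\begin{lemma}\label{lem:joint}
Let $C^1,C^2,\ldots$ be credal sets, let $w_k>0$ with $\sum_kw_k<\infty$, and let $t:\Omega^\infty\to\mathbb R$ be continuous. Suppose that
\[
 R(t)<\sum_kw_kD(R,C^k)\qquad\text{for all }R\in\PPP .
\]
Then there are tickets $f_k$ fair for $C^k$, all but finitely many equal to $1$, such that
\begin{equation}\label{eq:joint}
 \sum_k\frac{w_k}{f_k(\omega)}+t(\omega)<\sum_kw_k
 \qquad\text{for all }\omega\in\Omega^\infty .
\end{equation}
\end{lemma}

\begin{proof}
The sequences $f=(f_k)$ of fair tickets with all but finitely many terms equal to $1$ form a convex set. The function
\[
 \Psi(R,f):=\sum_kw_k\bigl(1-R(1/f_k)\bigr)-R(t)
\]
is affine and continuous in $R$ and concave in $f$. By Lemma~\ref{lem:dual},
$\sup_f\Psi(R,f)=\sum_kw_kD(R,C^k)-R(t)$.
This is positive and lower semicontinuous on the compact set $\PPP$, so its minimum is positive. The minimax theorem, applied to $-\Psi$, gives an $f$ with $\Psi(R,f)>0$ for all $R$. Take $R$ to be the point mass at $\omega$.
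\end{proof}

\subsection{Proof of Theorem \ref{thm:online}}

As in Vovk (2023), the Sceptics devote a part of their capital to each level of disagreement. Each of them opens accounts $m=1,2,\ldots$ with initial balances $2^{-m}$. Account~1 is never used, so that $\K^k_n\ge1/2$. Account $m$ is \emph{idle} if no Sceptic has an unsettled stake drawn from it. In that case let $2^{-m}c^{k,m}$ be Sceptic $k$'s balance in it, and put $w^m_k:=2^{-k}/c^{k,m}$.

At step $n$ the Sceptics check, for each idle account $m$ with $2\le m\le n$, whether
\begin{equation}\label{eq:trigger}
 \min_{R\in\PPP}\sum_kw^m_kD(R,C^k_n)>4^{-m}.
\end{equation}
If so, they stake their whole balances in this account on the tickets given by Lemma~\ref{lem:joint} for $t:=4^{-m}$, and return the payouts to the same account. After finitely many steps the account is idle again, and $\sum_kw^m_k$ has fallen by more than $4^{-m}$. This sum starts at $1$, so the account is used at most $4^m$ times. Therefore, for all large $n$, account $m$ is idle and (\ref{eq:trigger}) fails.

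Forecaster chooses $F_n$ to minimize $\sum_kv_kD(R,C^k_n)$ over $R\in\PPP$, where $v_k:=2^{-k}/\K^k_{n-1}$. The minimum is attained by Lemma~\ref{lem:dual}. When account $m$ is idle we have $v_k\le2^mw^m_k$, so for all large $n$ the minimum is at most $2^{-m}$. Since $m$ is arbitrary, (\ref{eq:online}) follows from (\ref{eq:tv}). \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Now $\Omega$ is finite and $M^1,M^2,\ldots$ are theories. For positive $R$ we write
\[
 D^k(R,x):=D(R_x,M^k_x),\qquad
 A^k(R,x):=\sum_{y\sqsubset x}h(R_y,M^k_y).
\]
The map $R\mapsto R_x$ is continuous on the positive measures. Hence $D^k(R,x)$ is lower semicontinuous in $R$ and $A^k(R,x)$ is continuous in $R$.

We build $Q$ in stages. Each stage alters the current forecast only slightly in total variation, so the forecasts stay close to the conditional laws of a limiting measure. The alteration has two tasks. Any disagreement with the theories during the stage must be paid for by a fall in the Sceptics' total weight. Also, the disagreement must at some moment become so small that a still slighter alteration will do for the next stage. We construct a test for each task and then use a fixed-point argument to pass both tests on every path.

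\subsection{A test for large disagreement}

Fix weights $w_k>0$ with $\sum_kw_k\le1$. For $P\in\PPP$ put $B(P):=\sum_kw_kD(P,M^k_\Box)$. For positive $R$ put
\begin{equation}\label{eq:T}
 T(R,x):=\frac14\max_{y\sqsubseteq x}\Bigl(\sum_kw_kD^k(R,y)\Bigr)^2
 +\frac18\sum_kw_k\Bigl(1-e^{-A^k(R,x)}\Bigr)
\end{equation}
and $T(R,\omega):=\sup_nT(R,\omega^n)$. This function is lower semicontinuous in $R$ and Borel in $\omega$.

\begin{lemma}\label{lem:large}
For every positive $R$ we have $\int T(R,\omega)\,R(\dd\omega)\le B(R)$.
\end{lemma}

\begin{proof}
Let $P\in M^k_x$. The Cauchy--Schwarz inequality and (\ref{eq:theory}) give
\[
 \rho(R_x,P)^2
 =\Bigl(\sum_{a:P(a)>0}\sqrt{R_x(a)P(a)}\,\rho(R_{xa},P_a)\Bigr)^2
 \le\sum_{a\in\Omega}R_x(a)\bigl(1-D^k(R,xa)\bigr).
\]
Taking the supremum over $P$, we see that $D^k(R,\omega^n)$ is an $R$-supermartingale. So $\sum_kw_kD^k(R,\omega^n)$ is an $R$-supermartingale with values in $[0,1]$ and initial value $B(R)$. Its supremum $G$ satisfies $R(G>\lambda)\le B(R)/\lambda$ by Ville's inequality. Hence
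\begin{equation}\label{eq:first}
 R(G^2)=\int_0^12\lambda\,R(G>\lambda)\,\dd\lambda\le2B(R).
\end{equation}

For the second term in (\ref{eq:T}) we use the usual Hellinger supermartingale (cf.\ Jacod and Shiryaev 2003, Chapter IV). Fix $k$ and $P\in M^k_\Box$, and put
\[
 s_n:=\sqrt{P(\omega^n)/R(\omega^n)},\qquad A_n:=A^k(R,\omega^n).
\]
By (\ref{eq:theory}), the conditional $R$-expectation of $s_{n+1}$ given $\omega^n$ is at most
\[
 s_n\bigl(1-h(R_{\omega^n},M^k_{\omega^n})\bigr)\le s_ne^{A_n-A_{n+1}}.
\]
As $A_{n+1}$ is determined by $\omega^n$, it follows that $R(s_ne^{A_n})\le1$. Also $R(s_n^2)=1$ and $R(s_n)\ge\rho(R,P)$. The inequalities $1\le2s+(1-s)^2$ and $1-e^{-A}\le\min(1,e^A-1)$ now give
\begin{align*}
 R(1-e^{-A_n})
 &\le2R\bigl(s_n(e^{A_n}-1)\bigr)+R\bigl((1-s_n)^2\bigr)\\
 &\le4\bigl(1-\rho(R,P)\bigr)\le4\bigl(1-\rho(R,P)^2\bigr).
\end{align*}
Thus $R(1-e^{-A_n})\le4D(R,M^k_\Box)$ for all $n$. Combine this with (\ref{eq:first}) by monotone convergence.
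\end{proof}

\subsection{A test for lasting disagreement}

The second test must also be lower semicontinuous in $R$, although the horizon at which a disagreement shows itself is unbounded. We achieve this by choosing the bets at random and counting only those that are completed. A related idea is used in the study of density of effectively closed sets (Bienvenu, H\"olzl, Miller and Nies 2014).

\begin{lemma}\label{lem:lasting}
There is a function $U(R,\omega)\in[0,\infty]$, defined for positive $R$, lower semicontinuous in $R$ and Borel in $\omega$, such that for each positive $R$:
\begin{enumerate}
\item $\int U(R,\omega)\,R(\dd\omega)\le1$.
\item There are lower semicontinuous functions $Z^k:\Omega^\infty\to[0,\infty]$, satisfying $P(Z^k)\le1$ for all $P\in M^k_\Box$, with the following property. If $S$ is a non-empty finite set of indices and $U(R,\omega)+\sum_{k\in S}Z^k(\omega)<\infty$, then
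\[
 \liminf_{n\to\infty}\,\max_{k\in S}D^k(R,\omega^n)=0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $S$, a rational $\delta\in(0,1)$, and an integer $n_0\ge0$. A \emph{bet} in situation $x$ is a triple $(k,\ell,f)$, where $k\in S$, $\ell\ge1$, and $f$ is a rational-valued ticket that depends only on the first $\ell$ coordinates and is fair for $M^k_x$. For each $x$ enumerate the bets as $(k_b,\ell_b,f_b)$, $b=1,2,\ldots$, and put
\[
 \beta_{x,b}(R):=2^{-b}\bigl(1-\delta-R_x(1/f_b)\bigr)^+,\qquad
 \theta_{x,b}(R):=\frac{\beta_{x,b}(R)}{\sum_{b'}\beta_{x,b'}(R)},
\]
with $0/0:=0$. The denominator is continuous in $R$. So $\theta_{x,b}$ is nonnegative, continuous on an open set and zero outside it, and is therefore lower semicontinuous. If $\max_{k\in S}D^k(R,x)>\delta$, then $\sum_b\theta_{x,b}(R)=1$: use Lemma~\ref{lem:dual} and round the ticket down to rational values.

For given $R$ and $\omega$, consider the following random procedure. Start from $x_0:=\omega^{n_0}$. In situation $x_{j-1}$ choose a bet $b$ with probability $\theta_{x_{j-1},b}(R)$, and halt if all these probabilities are zero. Obtain $x_j$ by appending the next $\ell_b$ terms of $\omega$ to $x_{j-1}$. Let $\phi_j$ be the value of $f_b$ on these terms, and let $\kappa_j:=k_b$. If at least $m$ bets are made, put
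\[
 \xi_m:=\prod_{j\le m}\frac1{(1-\delta)\phi_j},\qquad
 \xi^k_m:=\prod_{j\le m:\,\kappa_j=k}\phi_j\quad(k\in S);
\]
otherwise set these quantities to zero. Let $u_m(R,\omega)$ and $z^k_m(R,\omega)$ be their expectations over the random choices.

For fixed $\omega$, the expectation $u_m$ is a countable sum of products of functions $\theta_{x,b}(R)$, with positive coefficients that do not depend on $R$. So it is lower semicontinuous in $R$.

For fixed $R$, both $u_m$ and $z^k_m$ are countable sums of terms $c\,\mathbf1_{[x]}(\omega)$, where $c\ge0$ and $x$ is a possible value of $x_m$. So they are lower semicontinuous in $\omega$. Passing from $u_m$ to $u_{m+1}$ multiplies such a term by
\[
 \sum_b\frac{\theta_{x,b}(R)}{(1-\delta)f_b},
\]
evaluated on the observations after $x$. The $R_x$-integral of this factor is at most $1$, because $\theta_{x,b}(R)>0$ implies $R_x(1/f_b)<1-\delta$. The corresponding factor for $z^k_m$ is a mixture, of total weight at most $1$, of tickets fair for $M^k_x$ (the ticket is $1$ when $k_b\ne k$). By induction and (\ref{eq:theory}),
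\[
 R\bigl(u_m(R,\cdot)\bigr)\le1,\qquad
 P\bigl(z^k_m(R,\cdot)\bigr)\le1\quad\text{for all }P\in M^k_\Box .
\]
The same bounds and semicontinuity properties hold for
\[
 u:=(1-\gamma)\sum_{m\ge1}\gamma^mu_m,\qquad
 z^k:=(1-\gamma)\sum_{m\ge1}\gamma^mz^k_m,\qquad
 \gamma:=(1-\delta)^{1/(|S|+1)}.
\]

Suppose that $\max_{k\in S}D^k(R,\omega^n)>\delta$ for all $n\ge n_0$. Then the procedure never halts, and $\xi_m\prod_{k\in S}\xi^k_m=(1-\delta)^{-m}$. One of these $|S|+1$ factors is at least $\gamma^{-m}$. Hence $\gamma^m(u_m+\sum_{k\in S}z^k_m)\ge1$ for every $m$, and $u+\sum_{k\in S}z^k=\infty$ at $\omega$.

Finally, put $z^k:=0$ for $k\notin S$. Define $U$ and $Z^k$ by averaging $u$ and $z^k$ over the countably many triples $(S,\delta,n_0)$, with fixed positive weights summing to $1$.
\end{proof}

\subsection{One stage}

We will use Ky Fan's inequality (Fan 1972). Let $X$ be a non-empty compact convex subset of a Hausdorff topological vector space, and let $\varphi:X\times X\to\mathbb R$ be lower semicontinuous in its first argument and quasi-concave in its second. If $\varphi(N,N)\le c$ for all $N\in X$, then some $N\in X$ satisfies $\varphi(N,P)\le c$ for all $P\in X$.

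Our use of it is a penalized version of Levin's (1976) construction of a neutral measure (see also G\'acs 2005). Fixed points play a similar role in defensive forecasting (Vovk, Takemura and Shafer 2005) and in Kosoy (2017).

A \emph{cut} is a finite set of situations $Y$ such that the sets $[y]$, $y\in Y$, partition $\Omega^\infty$.

\begin{lemma}\label{lem:stage}
Let $w_k>0$ with $\sum_kw_k\le1$, and let $\epsilon\in(0,1)$, $\delta>0$ and $L\ge1$. Let $O$ be a positive measure with $B(O)\le\epsilon^2$. Then there are
\begin{itemize}
\item a positive measure $R$ with $\|R-O\|\le\epsilon$,
\item a cut $Y$ whose elements have length at least $L$,
\item tickets $f_k$ fair for $M^k_\Box$, all but finitely many equal to $1$,
\item tickets $g_k$ fair for $M^k_\Box$ and constant on each $[y]$, $y\in Y$,
\end{itemize}
such that, for all $y\in Y$ and $\omega\in[y]$,
\begin{align}
 \sum_k\frac{w_k}{f_k(\omega)}+T(R,y)&\le\sum_kw_k+3\epsilon,\label{eq:pay}\\
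 \sum_k2^{-k}\,\frac{D^k(R,y)}{g_k(\omega)}&\le\delta.\label{eq:reset}
\end{align}
\end{lemma}

\begin{proof}
For every $N\in\PPP$ the measure $R^N:=(1-\epsilon)O+\epsilon N$ is positive. Put
\[
 V_N(\omega):=T(R^N,\omega)+\epsilon^2U(R^N,\omega),\qquad
 \varphi(N,P):=P(V_N)-B(P).
\]
The function $\varphi$ takes values in $[-1,\infty]$. It is lower semicontinuous in $N$ by Fatou's lemma, and concave in $P$ by Lemma~\ref{lem:dual}. Since $\epsilon N\le R^N$, Lemmas \ref{lem:large} and \ref{lem:lasting} and the convexity of $B$ give
\[
 \epsilon N(V_N)\le R^N(V_N)\le B(R^N)+\epsilon^2\le\epsilon B(N)+2\epsilon^2 .
\]
Thus $\varphi(N,N)\le2\epsilon$ for all $N$. Ky Fan's inequality, applied to $\min(\varphi,2)$, provides an $N$ such that
\begin{equation}\label{eq:neutral}
 P(V_N)\le B(P)+2\epsilon\qquad\text{for all }P\in\PPP .
\end{equation}
Set $R:=R^N$. Taking point masses for $P$ in (\ref{eq:neutral}), we see that $U(R,\omega)<\infty$ for \emph{every} $\omega$.

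Let $Z^k$ be the functions given by Lemma~\ref{lem:lasting} for this $R$, and put
\[
 \zeta^k(x):=\tfrac12+\tfrac12\min\Bigl(|x|,\ \inf_{[x]}Z^k\Bigr).
\]
By lower semicontinuity, $\zeta^k(\omega^n)$ increases to $(1+Z^k(\omega))/2$. We claim that, for every $\omega$,
\begin{equation}\label{eq:liminf}
 \liminf_{n\to\infty}\sum_k2^{-k}\,\frac{D^k(R,\omega^n)}{\zeta^k(\omega^n)}=0 .
\end{equation}
Indeed, the terms with $k>k_0$ add up to at most $2^{1-k_0}$. The terms with $k\le k_0$ and $Z^k(\omega)=\infty$ tend to zero. By Lemma~\ref{lem:lasting}, the remaining terms tend to zero along a common subsequence. Since $k_0$ is arbitrary, (\ref{eq:liminf}) follows.

Stop each $\omega$ at the first $n\ge L$ at which the sum in (\ref{eq:liminf}) is at most $\delta$. The resulting cylinders partition $\Omega^\infty$, so by compactness they define a cut $Y$. Let $g_k$ equal $\zeta^k(y)$ on $[y]$ for $y\in Y$. This ticket is fair because $g_k\le(1+Z^k)/2$, and (\ref{eq:reset}) holds.

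Finally, let $t$ equal $T(R,y)-3\epsilon$ on $[y]$ for $y\in Y$. This function is continuous and $t\le V_N-3\epsilon$. So (\ref{eq:neutral}) gives $P(t)<B(P)$ for all $P$, and Lemma~\ref{lem:joint} supplies tickets $f_k$ satisfying (\ref{eq:pay}).
\end{proof}

\subsection{The strategy for the Sceptics}

The tickets $f_k$ in Lemma~\ref{lem:stage} may still be unsettled when the cut is reached. For this reason each Sceptic keeps two accounts, numbered $0$ and $1$, and uses them in turn. He puts $1/4$ in each and keeps the rest as a reserve. Let $\epsilon_i:=2^{-i-3}$ for $i=0,1,\ldots$, so that $\sum_i\epsilon_i=1/4$.

Stage $i$ starts in a situation $\sigma_i$ with a positive measure $O_i$. We take $\sigma_0:=\Box$ and any positive $O_0$. We will maintain the following conditions at the start of stage $i$. No stake drawn from account $i\bmod2$ is unsettled, Sceptic $k$ has a balance $c^k_i>0$ in that account, and the weights $w^i_k:=2^{-k-8}/c^k_i$ satisfy
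\begin{equation}\label{eq:invariant}
 W_i:=\sum_kw^i_k\le1,\qquad
 \sum_kw^i_kD(O_i,M^k_{\sigma_i})\le\epsilon_i^2 .
\end{equation}
These hold for $i=0$ because $W_0=2^{-6}=\epsilon_0^2$.

At the start of stage $i$, apply Lemma~\ref{lem:stage} to the theories $(M^k_{\sigma_ix})_{x\in\Omega^*}$, the weights $w^i_k$, and
\[
 O:=O_i,\qquad\epsilon:=\epsilon_i,\qquad\delta:=\epsilon_i\epsilon_{i+1}^2 .
\]
Choose $L\ge1$ so large that all earlier stakes are certain to be settled within $L$ steps; only finitely many are outstanding. We obtain a measure $R^i$, a cut $Y$, and tickets $f_k$ and $g_k$. All these choices are fixed as functions of $\sigma_i$. Sceptic $k$ makes two bets:
\begin{itemize}
\item He stakes $c^k_i$ from account $i\bmod2$ on $f_k$. The payout returns to that account.
\item He stakes $\epsilon_i$ from his reserve on $g_k$. The payout goes to the other account.
\end{itemize}
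The stage ends when the observations after $\sigma_i$ form an element $y$ of $Y$. Put
\[
 \sigma_{i+1}:=\sigma_iy,\qquad O_{i+1}:=R^i_y,\qquad T_i:=T(R^i,y),
\]
where $T$ is computed with the theories and weights of this stage.

At this moment the tickets $g_k$ and all tickets from earlier stages are settled, and $c^k_{i+1}\ge\epsilon_ig_k$. So (\ref{eq:reset}) gives the second part of (\ref{eq:invariant}) for $i+1$. For the first part, note that $W_1\le W_0$ and $c^k_{i+2}\ge c^k_if_k$. By (\ref{eq:pay}),
\[
 W_{i+2}+T_i\le W_i+3\epsilon_i .
\]
Inductively, $W_i\le2^{-6}+3/4<1$ at every stage, so the construction continues forever on every path. Summing the last display over $i$, we also obtain
\begin{equation}\label{eq:budget}
 \sum_{i=0}^\infty T_i\le W_0+W_1+\tfrac34<1\qquad\text{on every path.}
\end{equation}

\subsection{The measure $Q$}

Each situation can be written uniquely as $\sigma_ix$, where $\sigma_i$ is the start of a stage and $x$ is a proper prefix of an element of that stage's cut. Define $Q$ by its one-step conditional probabilities:
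\[
 Q_{\sigma_ix}(a):=R^i_x(a),\qquad a\in\Omega .
\]
This measure is positive. We claim that
\begin{equation}\label{eq:paste}
 \|Q_{\sigma_ix}-R^i_x\|\le\sum_{j>i}\epsilon_j=\epsilon_i .
\end{equation}
Let $Q^{(j)}$ be the measure that follows $Q$ until the start of stage $j$ and then follows $R^j$ forever. The measures $Q^{(j)}$ and $Q^{(j+1)}$ have the same one-step conditional probabilities before stage $j+1$. From each possible start of that stage they continue as $O_{j+1}$ and $R^{j+1}$, which are within $\epsilon_{j+1}$ of each other. Hence
\[
 \|Q^{(j)}_{\sigma_ix}-Q^{(j+1)}_{\sigma_ix}\|\le\epsilon_{j+1}\qquad(j\ge i).
\]
So $Q^{(j)}_{\sigma_ix}$ converges in total variation. The limit agrees with $Q_{\sigma_ix}$ on cylinders, because every stage lasts at least one step. Since $Q^{(i)}_{\sigma_ix}=R^i_x$, this proves (\ref{eq:paste}).

Now suppose that Theorist $k$ is successful on $\omega$. We have $c^k_i\le\sup_n\K^k_n$, so for all $i$,
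\[
 w^i_k\ge w:=2^{-k-8}\big/\sup_n\K^k_n>0 .
\]
If $\omega^n$ belongs to stage $i$, then (\ref{eq:tv}), (\ref{eq:T}) and (\ref{eq:paste}) give
\[
 \dist\bigl(Q_{\omega^n},M^k_{\omega^n}\bigr)\le\epsilon_i+\bigl(2\sqrt{T_i}/w\bigr)^{1/2}.
\]
By (\ref{eq:budget}) the right-hand side tends to zero. This is the first part of (\ref{eq:main}).

Let $a_i$ be the sum of $h(Q_{\omega^n},M^k_{\omega^n})$ over the finitely many $n$ for which $\omega^n$ belongs to stage $i$. During that stage $Q$ and $R^i$ make the same one-step forecasts, so (\ref{eq:T}) gives $1-e^{-a_i}\le8T_i/w$. By (\ref{eq:budget}), $\sum_i(1-e^{-a_i})<\infty$. Since each $a_i$ is finite, $\sum_ia_i<\infty$. This is the second part of (\ref{eq:main}). \qed

\section{The Blackwell--Dubins theorem for incomplete theories}\label{sec:measure}

We now let the observations be generated by a probability measure. For general $\Omega$, the symbol $P_{\omega^n}$ denotes a regular conditional law of the future.

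\begin{lemma}\label{lem:valid}
Suppose that the observations have law $P$, that Sceptic $k$'s moves are measurable functions of the past observations, and that $P_{\omega^{n-1}}\in C^k_n$ almost surely for all $n$. Then Theorist $k$ is almost surely successful.
\end{lemma}

\begin{proof}
Add to $\K^k_n$ the conditional expectation, given $\omega^n$, of the payouts on Sceptic $k$'s unsettled stakes. Since the tickets are fair, the result is a nonnegative supermartingale starting from $1$. It is almost surely bounded, and it dominates $\K^k_n$.
\end{proof}

For finite $\Omega$ and a credal set $\MMM$, put $\MMM|x:=\{P_x:P\in\MMM,\ P(x)>0\}$. This set need not be closed, and in the next statement we do not replace it by its closure.

\begin{corollary}\label{cor:main}
Let $\Omega$ be finite and let $\MMM^1,\MMM^2,\ldots$ be credal sets. There is a positive $Q\in\PPP$ such that, for every $k$ and every $P\in\MMM^k$, $P$-almost surely,
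\[
 \lim_{n\to\infty}\dist\bigl(Q_{\omega^n},\MMM^k|\omega^n\bigr)=0
 \qquad\text{and}\qquad
 \sum_{n=0}^\infty h\bigl(Q_{\omega^n},\MMM^k|\omega^n\bigr)<\infty .
\]
\end{corollary}

\begin{proof}
Add a new symbol to obtain $\Omega':=\Omega\cup\{\dagger\}$, and regard $\Omega^\infty$ as a closed subset of $(\Omega')^\infty$. Let $\lambda$ be the uniform measure on $(\Omega')^\infty$, so that $\lambda(\Omega^\infty)=0$. Write $\tilde N:=(N+\lambda)/2$. For $x\in(\Omega')^*$ put
\[
 M^0_x:=\PPP(\Omega^\infty),\qquad
 M^k_x:=\{\tilde N_x:N\in\MMM^k\}\quad(k\ge1).
\]
The map $N\mapsto\tilde N_x$ is continuous and takes segments onto segments. So these are credal sets, and they satisfy (\ref{eq:theory}). Let $Q'$ be the measure given by Theorem~\ref{thm:main} for these theories. Define $Q$ on $\Omega^\infty$ by
\[
 Q_x(a):=Q'_x(a)/(1-Q'_x(\dagger)),\qquad x\in\Omega^*,\ a\in\Omega .
\]

Let $P\in\MMM^k$. Then $P\in M^0_\Box$ and $P\ll\tilde P\in M^k_\Box$. By Lemma~\ref{lem:valid}, Theorists $0$ and $k$ are both successful $P$-almost surely. Fix an $\omega\in\Omega^\infty$ on which they are successful and whose prefixes have positive $P$-probability. Let $x$ run through these prefixes.

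From (\ref{eq:main}) for Theorist $0$ we obtain
\[
 Q'_x(\Omega^\infty)\to1,\qquad
 \sum_x\Bigl(1-\sqrt{1-Q'_x(\dagger)}\Bigr)<\infty .
\]
The terms of this series equal $h(Q_x,Q'_x)$ and are at least $Q'_x(\dagger)/2$. Also, $Q_x$ is at least the restriction of $Q'_x$ to $\Omega^\infty$. Hence
\begin{equation}\label{eq:dagger}
 \|Q_x-Q'_x\|\to0,\qquad\sum_xh(Q_x,Q'_x)<\infty,\qquad\sum_xQ'_x(\dagger)<\infty .
\end{equation}

Every $G\in M^k_x$ can be written as $(1-\alpha)H+\alpha\lambda$ with $H\in\MMM^k|x$ and $\alpha\in[0,1]$; if $\alpha=1$, take $H:=P_x$. Both $\|G-H\|$ and $h(G,H)$ are at most $\alpha$. Moreover,
\begin{align*}
 \alpha&=1-G(\Omega^\infty)\le1-Q'_x(\Omega^\infty)+\|Q'_x-G\|,\\
 \alpha&=|\Omega'|\,G(\dagger)\le|\Omega'|\bigl(2Q'_x(\dagger)+4h(Q'_x,G)\bigr).
\end{align*}
The corollary follows from these bounds, (\ref{eq:dagger}), (\ref{eq:main}) for Theorist $k$, and the triangle inequalities for $\|\cdot\|$ and $\sqrt h$.
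\end{proof}

Any satisfiable system of non-strict linear inequalities in the probabilities $P(x)$ defines a credal set. Examples are exchangeability, stationarity, concentration on a closed set, and the bounds $aP(x)\le P(x1)\le bP(x)$ for all $x$ chosen by a selection rule. Only countably many such systems can be listed by a program, so one $Q$ serves all of those.

Convergence in total variation covers events that no finite number of observations can decide. For example, let $\mathcal E^k$ be the class of Borel events that have probability one under every member of $\MMM^k$. Corollary~\ref{cor:main} gives
\begin{equation}\label{eq:confirm}
 \inf_{E\in\mathcal E^k}Q(E\mid\omega^n)\to1
\end{equation}
almost surely under every member of $\MMM^k$. Thus $Q$ becomes certain of all almost sure consequences of a true theory, including its laws of large numbers and of the iterated logarithm. This happens whatever the data do in matters on which the theory is silent.

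For general observation spaces we have the following consequence of Theorem~\ref{thm:online}. Credal sets are given the Vietoris topology.

\begin{corollary}\label{cor:compact}
Let $\Omega$ be compact and metrizable, and let $C^1,C^2,\ldots$ be Borel maps from $\Omega^*$ to credal sets. There is a Borel map $F:\Omega^*\to\PPP$ with the following property. For all $k$ and $P$, if $P_{\omega^n}\in C^k(\omega^n)$ $P$-almost surely for all $n$, then $\dist(F(\omega^n),C^k(\omega^n))\to0$ $P$-almost surely.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:valid} it suffices to make the strategies in Theorem~\ref{thm:online} Borel. Fix a countable uniformly dense set of tickets containing $1$. In Lemmas \ref{lem:dual} and \ref{lem:joint} it is enough to use the tickets $f/\overline C(f)$ with $f$ in this set, and $\overline C(f)$ is continuous in $C$.

Condition (\ref{eq:trigger}) holds if and only if some finite list of such tickets, extended by ones, satisfies (\ref{eq:joint}) with $t=4^{-m}$. The Sceptics choose the first such list in a fixed enumeration, which is a Borel rule.

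Forecaster's objective is then jointly Borel in the past observations and $R$, and lower semicontinuous in $R$. Such a function, on the product of a Polish space and a compact metrizable space, admits a Borel choice of minimizer (Brown and Purves 1973, Corollary~1).
\end{proof}

The ``regular upper bounds'' in Kosoy's Theorem~1 have convex values and closed graphs. Restrict each value to the measures consistent with the observed past, and replace empty values by $\PPP$. The resulting maps are Borel. Our proof also applies unchanged if the observation space depends on the step. So Corollary~\ref{cor:compact} gives her theorem with total variation in place of the Kantorovich--Rubinstein metrics.

\section{Necessity of the assumptions}\label{sec:limits}

\begin{proposition}
The convergence in total variation in Corollary~\ref{cor:main} can fail for every $Q$ if any one of countability, closedness and convexity is dropped.
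\end{proposition}

\begin{proof}
Let $\Omega=\{0,1\}$. Without countability we could take all point masses as singleton credal sets. Then every sequence would be an atom of $Q$, which is impossible.

Without closedness, let $E$ be the set of sequences with finitely many ones. Take the laws concentrated on $E$ and the laws concentrated on its complement. Then $Q(E\mid\omega^n)\to\mathbf1_E(\omega)$ for every $\omega$. This is impossible, since $\mathbf1_E$ is nowhere continuous and a pointwise limit of continuous functions has a point of continuity.

Without convexity, take the set of Bernoulli measures with parameter in $I$, for each closed rational interval $I\subseteq[1/3,2/3]$. Fix $p\in[1/3,2/3]$ and a sequence $\omega$ on which merging holds for every $I$ containing $p$. For large $n$, the measure $Q_{\omega^n}$ is within $1/10$ of a unique Bernoulli measure. Its parameter $p_n$ lies in $[1/3,2/3]$, and $p_n\to p$.

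The event that the limiting frequency equals $p_n$ has $Q_{\omega^n}$-probability at least $9/10$. After one more observation it has probability at least $1-\frac{1/10}{1/3-1/10}>\frac12$. So $p_{n+1}=p_n$ for large $n$, and eventually $p_n=p$. Thus $Q$ gives positive probability to each of uncountably many limiting frequencies, which is impossible.
\end{proof}

The strategies in Vovk (2009) are explicit, whereas our $Q$ comes from a fixed-point theorem. Some non-constructive step is unavoidable.

\begin{proposition}
There are two credal sets, each specified by a computable rule forbidding certain next observations, for which no computable $Q$ satisfies Corollary~\ref{cor:main}.
\end{proposition}

\begin{proof}
We use a voting argument in the manner of Jockusch and Soare (1972). Let $\Omega=\{0,1,2\}$, and let $A_0,A_1$ be disjoint computably enumerable sets that no computable set separates. Call a binary string $x$ \emph{wrong} if, for some $b$, some $i\le|x|$ enters $A_b$ within $|x|$ steps and $x_i\ne b$. The first rule forbids the symbol $2$. The second requires the symbol $2$ immediately after a wrong binary string. Let $E_1$ and $E_2$ be the closed sets of sequences obeying these rules, and let $\MMM^j$ consist of the laws concentrated on $E_j$.

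The set $E_1\cap E_2$ consists of the binary sequences that equal $b$ on $A_b$ for $b=0,1$, so it is non-empty. Apply (\ref{eq:confirm}) to a point mass in it. This gives a situation $x$ with $Q(E_1\cap E_2\mid x)>2/3$. If $Q$ were computable, we could find for each $i$ a value $b\in\{0,1\}$ with $Q(\omega_i=b\mid x)>1/3$. For $i\in A_0\cup A_1$ only the correct value qualifies. This would separate $A_0$ from $A_1$ computably.
\end{proof}

We do not know whether Theorem~\ref{thm:main} extends to infinite compact observation spaces. Our proof uses the continuity of conditioning, which fails there.

\end{document}
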